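\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hamiltonian, spectrum and entropy for $2D$ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical pair behind the horizon term in the Hamiltonian of $2D$ dilaton
gravity is quantized exactly, for an essentially arbitrary dilaton potential. On
a slice made of two light rays the Hamiltonian is $W(\eta)+e^{\theta}$, where $W$
is the integrated potential, $\eta$ is the dilaton at the point where the rays
meet and $\theta$ is their relative boost. Its resolvent and spectral measure are
found in closed form. The density of states, defined by the amplitude of a slice
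of vanishing length, is $\rho(E)=2\pi\int_{W<E}e^{2\pi\eta}d\eta$. This derives
the signed sum over horizons recently proposed for general potentials, and turns
the leading order agreement between the Hamiltonian and Gibbons-Hawking
approaches into an identity. No Virasoro spectrum is assumed and no Euclidean
regularity condition is imposed. Cardy's law of growth and the entropy of the
spherically reduced Schwarzschild black hole follow as special cases.
\end{abstract}

\section{Introduction}

Dilaton gravity in $2D$ is the simplest setting in which black hole entropy can
be confronted with a Hamiltonian (see \cite{gkv,mt} for reviews). In the
Jackiw-Teitelboim (JT) model, Caldarelli, Catelani and Vanzo \cite{ccv} found
that the Hamiltonian of the exterior region contains a term $-\kappa\eta_+$,
where $\kappa$ is the surface gravity and $\eta_+$ is the dilaton on the horizon.
They read it as the Casimir energy of a CFT with $c=12\eta_+$ and, after making
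assumptions on the Virasoro spectrum, recovered the Gibbons-Hawking entropy
$2\pi\eta_+$ from Cardy's formula. Horizon symmetry arguments now cover general
potentials \cite{carlip}, but they still assume a Cardy formula and give the
leading term. Hamiltonian thermodynamics \cite{lw,kps} needs no CFT, but it takes
the factor $e^{2\pi\eta_+}$ from Euclidean regularity and leaves the measure
undetermined.

The density of states is known exactly in JT gravity \cite{sw,yang} and for a
few other potentials, namely $\sinh$, sine and their limits, whose wave
functions are known special functions \cite{mt20,bmp,blmpp,gprst}. Exponential
deformations of JT have also been summed as a gas of conical defects
\cite{defects}. Starting from that sum and from a WKB analysis, Kruthoff and
Levine \cite{kl} proposed that inner horizons contribute as further saddles (see
also \cite{blmpp,ch}). The resulting formula is
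\begin{equation}
\rho(E)=\sum_j\epsilon_j\,e^{2\pi\eta_j},
\label{conj}
\end{equation}
where $\eta_j$ runs over the horizons of the solution of mass $E$ and
$\epsilon_j$ is the sign of the surface gravity. Mariani, Mertens, Papalini and
Tappeiner \cite{mmpt} motivate it, with its Laplace transform, as the exact
answer for a generic potential. To our knowledge it has been derived from a
quantum Hamiltonian only in the special models just listed.

In this letter we derive it for a general potential. We first identify the
variable conjugate to the horizon term of \cite{ccv} and write the Hamiltonian
with it. We then compute the resolvent and the spectral measure, without
approximation and without assuming that the potential is analytic. Formula
(\ref{conj}) will appear as a limit of an exact expression valid at finite
dilaton. Finally we compare with the Euclidean action and with Cardy's formula.
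There are two physical inputs: the choice of canonical pair to be quantized, and
the usual definition of the density of states by a slice of vanishing length,
applied here to a null slice.

\section{Boundary terms and Hamiltonian}

We take the action\footnote{A kinetic term for $\eta$ can be removed by a Weyl
rescaling, and a Maxwell field at fixed charge only changes $W$ \cite{gkv}.}
\begin{equation}
I=\frac12\int|g|^{1/2}\left(\eta R+2W'(\eta)\right),
\end{equation}
with $W$ bounded below and $W\to\infty$ as $\eta\to+\infty$. In this section $W$
is smooth. The JT model has $W=\lambda^2\eta^2/2$. The field equations are
\begin{equation}
R+2W''=0,\qquad \nabla_a\nabla_b\eta=W'g_{ab},
\label{eom}
\end{equation}
so $M=W-\frac12(\nabla\eta)^2$ is constant, and the solutions with non-constant
dilaton are
\begin{equation}
ds^2=-2\left(W(\eta)-M\right)dv^2+2\,dv\,d\eta .
\label{metric}
\end{equation}
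The horizons are the roots $\eta_j$ of $W=M$, with surface gravity $W'(\eta_j)$.
The largest root is $\eta_+$.

For a metric $-N^2dt^2+\sigma^2dx^2$ the potential enters the Hamiltonian only
through the constraint, so the boundary terms are those of \cite{ccv}. The outer
one is $-N\sigma^{-1}\partial_x\eta$ minus its background value. With
$N=\sqrt{2W}$ at the boundary and the background $M=0$, it equals
$\sqrt{2W}(\sqrt{2W}-\sqrt{2W-2M})$, which tends to $M$. Thus $M$ generates
translations of $v$ at infinity. A slice ending on the bifurcation point has the
Hamiltonian $M-\kappa\eta_+$.

To make the inner end of the slice dynamical, consider a black hole with two
asymptotic regions. Send a future directed light ray inwards from each boundary,
and let the slice consist of the two rays up to the point where they meet, which
we call the corner. By (\ref{eom}) the dilaton is an affine parameter on each
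ray, so we normalize the tangents by $k_L\cdot\nabla\eta=k_R\cdot\nabla\eta=-1$.
From now on $\eta$ is the dilaton at the corner. We define the relative boost
$\theta$ there by
\begin{equation}
e^{-\theta}=-k_L\cdot k_R .
\end{equation}
At the corner $g^{ab}=-e^{\theta}(k_L^ak_R^b+k_R^ak_L^b)$, whence
$(\nabla\eta)^2=-2e^{\theta}$. The mass is therefore
\begin{equation}
H=W(\eta)+e^{\theta}.
\label{ham}
\end{equation}
Conversely, $\eta$ and $\theta$ fix $M$ and the position of the corner up to an
isometry, and so they fix the slice. They are coordinates on the reduced phase
space, which is two dimensional \cite{reduced,hj}.

Now advance the right end of the slice in $v$, keeping the left end fixed. The
corner slides along the left ray, on which $d\eta/dv=W-M$ by (\ref{metric}).
Since $M$ is conserved,
\begin{equation}
\dot\eta=-e^{\theta},\qquad \dot\theta=W'(\eta).
\label{flow}
\end{equation}
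Write the symplectic form as $\Omega=\mu(\eta,\theta)\,d\theta\wedge d\eta$. Its
contraction with (\ref{flow}) is $\mu\,dH$. This must equal $dH$, which vanishes
nowhere, and hence\footnote{That area and boost angle are conjugate at a corner
is well known \cite{corner}; for a recent use on null cones see \cite{chandra}.
In JT gravity (\ref{ham}) has the form of the Liouville Hamiltonian of \cite{hj},
and two-sided phase spaces for other potentials are discussed in
\cite{kl,blmpp,mmpt}. What we claim as new is the quantum solution for general
$W$.}
\begin{equation}
\Omega=d\theta\wedge d\eta .
\end{equation}
The horizon term $-\kappa\eta$ thus generates a relative boost of the two rays.
Adding it to $H$ changes the second equation in (\ref{flow}) to
$\dot\theta=W'-\kappa$. The flow then comes to rest when $\theta\to-\infty$ and
$W'=\kappa$, which is the horizon regularity condition of \cite{ccv}.

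If $W$ has a single critical point and grows at both ends, every trajectory of
(\ref{flow}) runs from the outer to the inner horizon in an infinite time. The
$(\eta,\theta)$ plane is then the usual phase space, labelled by the mass and the
time shift between the boundaries. For other potentials we also take the whole
plane as phase space, which means that the corner may lie in any region with
$W<M$. The flow is complete, because $|\dot\eta|\le M-\inf W$.

\section{Resolvent and spectrum}

We set $\hbar=1$ and $\theta=i\partial_\eta$ on $L^2(\R,d\eta)$. There is no
ordering problem in (\ref{ham}). We shall need only that
\begin{itemize}
\item[(i)] $W$ is measurable and bounded below, with essential infimum $W_0$;
\item[(ii)] $W$ is $C^1$ for large $\eta$, and $W\to\infty$ as $\eta\to+\infty$;
\item[(iii)] $\int_{\R}e^{-2\pi|q|}\log(1+|W(q)|)\,dq<\infty$.
\end{itemize}
These conditions allow any number of wells, polynomial or exponential growth,
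and power singularities at which $W\to+\infty$.

Let $\cD$ be the domain of $e^{\theta/2}$ and let $\Sigma$ be the strip
$0<\im\zeta<1/2$. By the Paley-Wiener theorem \cite{hardy}, $\cD$ consists of the
boundary values of the functions $\psi$ holomorphic in $\Sigma$ with
$\sup_y\|\psi(\cdot+iy)\|<\infty$, and $e^{y\theta}\psi=\psi(\cdot+iy)$ for
$0\le y\le1/2$. Since $e^{2y\theta}\le1+e^{\theta}$,
\begin{equation}
\|\psi(\cdot+iy)\|^2\le\|\psi\|^2+\|e^{\theta/2}\psi\|^2 .
\label{pw}
\end{equation}
We define $H$ by the quadratic form
\begin{equation}
h[\psi]=\int W|\psi|^2d\eta+\|e^{\theta/2}\psi\|^2
\end{equation}
on the set $\cQ\subset\cD$ where it is finite. It is closed and bounded below,
being a sum of two such forms. It therefore defines a unique self-adjoint
operator \cite{rs}, once we show that $\cQ$ is dense.

The idea is to absorb $W$ into a function holomorphic in $\Sigma$.\footnote{This
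adapts Carleman's factorization method, on which Koppelman and Pincus based the
spectral theory of singular integral operators \cite{sing}. The case
$W\propto\cosh$ was solved with the quantum dilogarithm in \cite{ft}. Related
difference equations occur in the theory of L\'evy processes \cite{ps}.} Fix a
real $z<W_0$, put $w=W-z$, and define
\begin{align}
F(\zeta)&=\exp\left(-\frac i2\int_{\R}C(\zeta,q)\log w(q)\,dq\right),
\label{outer}\\
C(\zeta,q)&=\coth\pi(\zeta-q)+\tanh\pi q
=\frac{\cosh\pi\zeta}{\sinh\pi(\zeta-q)\,\cosh\pi q}.
\end{align}
The kernel is $O(e^{-2\pi|q|})$ at large $|q|$, so by (iii) $F$ is holomorphic and
has no zeros for $0<\im\zeta<1$. Moreover
\begin{equation}
\re\left[iC(x+iy,q)\right]=\frac{\sin2\pi y}{\cosh2\pi(x-q)-\cos2\pi y}
\label{poisson}
\end{equation}
is the Poisson kernel of the lower edge of $\Sigma$. It is positive in $\Sigma$,
has integral $1-2y$ and vanishes at $y=1/2$. As $w\ge W_0-z>0$, it follows that
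$F$ is bounded in $\Sigma$ and that, almost everywhere,
\begin{equation}
|F(\eta)|^2=\frac1{w(\eta)},\qquad |F(\eta+i/2)|=1 .
\end{equation}
Hence for every $u\in\cD$ we have $Fu\in\cQ$ and
\begin{equation}
h[Fu]-z\|Fu\|^2=\|u\|^2+\|e^{\theta/2}u\|^2 .
\label{iso}
\end{equation}

Every $\psi\in\cQ$ is of this form. To see it, let $F_n$ be given by
(\ref{outer}) with $w$ replaced by $\min(w,n)$. Then $1/F_n$ is bounded, so
$\psi/F_n\in\cD$, and (\ref{pw}) gives
\begin{equation}
\|(\psi/F_n)(\cdot+iy)\|^2\le\int\min(w,n)|\psi|^2d\eta+\|e^{\theta/2}\psi\|^2
\le h[\psi]-z\|\psi\|^2 .
\end{equation}
By dominated convergence $F_n\to F$ pointwise in $\Sigma$. Fatou's lemma then
gives the same bound for $\psi/F$, which therefore belongs to $\cD$. So
$\cQ=F\cD$, and this is dense because $F$ is bounded and almost everywhere
nonzero.\footnote{Condition (iii) cannot be weakened. If $0\ne\psi\in\cQ$, then
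$\log|\psi|$ is integrable against (\ref{poisson}), as for any nonzero Hardy
function \cite{hardy}, and $\log w\le w|\psi|^2-2\log|\psi|$ implies (iii).
Without (iii) there are no states of finite energy.}

The equation $(H-z)\psi=g$ means $h(\chi,\psi)-z\langle\chi,\psi\rangle
=\langle\chi,g\rangle$ for all $\chi\in\cQ$. Writing $\psi=Fu$,
$\chi=F\tilde u$ and using (\ref{iso}), it becomes $(1+e^{\theta})u=\bar Fg$. We
have found the resolvent,
\begin{equation}
(H-z)^{-1}=F\,(1+e^{\theta})^{-1}\bar F .
\label{res}
\end{equation}
The middle factor does not depend on the model. From
$\int e^{s\theta}(1+e^{\theta})^{-1}d\theta=\pi/\sin\pi s$ for $0<\re s<1$, its
kernel is
\begin{equation}
\int\frac{d\theta}{2\pi}\frac{e^{-i\theta(\eta-\eta')}}{1+e^{\theta}}
=\frac12\delta(\eta-\eta')+\frac i2\,\pv\frac1{\sinh\pi(\eta-\eta')} .
\label{free}
\end{equation}

We now continue (\ref{res}) in $z$. Fix an energy $\Lambda>W_0$, a compact interval
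$J'$ on which $W$ is $C^1$ and $W>\Lambda$, and a compact interval $J$ in its
interior. These exist by (ii). Let $\Pi$ project on $L^2(J)$. For $\eta\in J$
Plemelj's formula gives $F=(W-z)^{-1/2}e^{i\phi_z}$, where
\begin{equation}
\phi_z(\eta)=-\frac12\,\pv\int_{\R}C(\eta,q)\log(W(q)-z)\,dq .
\label{phase}
\end{equation}
With the principal branch of the logarithm, $\phi_z$ is holomorphic in
$z\notin[W_0,\infty)$, with values in the continuous functions on $J$. So for all
these $z$
\begin{equation}
\Pi(H-z)^{-1}\Pi=\frac{e^{i\phi_z}}{\sqrt{W-z}}\;\Pi(1+e^{\theta})^{-1}\Pi\;
\frac{e^{-i\phi_z}}{\sqrt{W-z}} .
\label{cont}
\end{equation}

To reach the real axis, split the integral (\ref{phase}) in two. The part with
$q\in J'$ is holomorphic in a neighbourhood of $\re z\le\Lambda$, and is real for
real $z$. In the other part $|C(\eta,q)|\le{\rm const}\cdot e^{-2\pi|q|}$
uniformly in $\eta\in J$, while $|\im\log(W-z)|\le\pi$. Thus $\im\phi_z$, and with
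it the norm of (\ref{cont}), is uniformly bounded for $W_0-1\le\re z\le\Lambda$
and $0<|\im z|\le1$. By Stone's formula \cite{rs}, the spectral measures of
vectors in $L^2(J)$ are absolutely continuous below $\Lambda$. Their density is,
for almost every $E$, the jump of (\ref{cont}) at $z=E$ divided by $2\pi i$.

The integral $\int e^{-2\pi|q|}\big|\log|W(q)-E|\big|\,dq$ is finite for almost
every $E$, as one sees by integrating it over a bounded range of $E$ and using
(iii). For such $E<\Lambda$ dominated convergence gives, uniformly on $J$,
\begin{equation}
\phi_{E\pm i0}=\varphi_E\pm ia_E,\qquad
a_E(\eta)=\frac\pi2\int_{W(q)<E}C(\eta,q)\,dq .
\label{aE}
\end{equation}
Here $\varphi_E$ is the real continuous function obtained from (\ref{phase}) with
$\log|W-E|$. The delta function in (\ref{free}) drops out of the jump, and the
kernel of $\delta(E-H)$ on $J\times J$ is
\begin{equation}
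D_E(\eta,\eta')=\frac{e^{i\varphi_E(\eta)-i\varphi_E(\eta')}}
{2\pi\sqrt{(W(\eta)-E)(W(\eta')-E)}}\;
\frac{\sinh\left(a_E(\eta')-a_E(\eta)\right)}{\sinh\pi(\eta-\eta')} .
\label{kernel}
\end{equation}
The function $a_E$ is smooth on $J$, with
$a_E'(\eta)=-\frac{\pi^2}{2}\int_{W<E}\sinh^{-2}\pi(\eta-q)\,dq$. Hence $D_E$ is
continuous on $J\times J$ and bounded uniformly in $E<\Lambda$. Integrating it
over $E$ gives a continuous kernel, whose diagonal is well defined.

No part of the spectrum is lost by restricting to $J$. Suppose that $\psi$ is
orthogonal to $f(H)L^2(J)$ for all bounded $f$. Then $(H-z)^{-1}\psi$ vanishes on
$J$. It belongs to $\cD$, so it vanishes identically by analyticity, and $\psi=0$.
The projection on the singular spectrum below $\Lambda$ commutes with $H$ and
annihilates $L^2(J)$, so it is zero. Since $\Lambda$ was arbitrary, and
$a_E'\neq0$ for $E>W_0$, we have proved the following.

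\medskip\noindent
{\it Under conditions (i)--(iii) the spectrum of $H$ is $[W_0,\infty)$ and is
purely absolutely continuous. Let $W$ be $C^1$ near a point $X$, and let $f$ be a
bounded Borel function which vanishes above some $\Lambda<W(X)$. Then}
\begin{equation}
\langle X|f(H)|X\rangle=\int\frac{f(E)\,dE}{4\,(W(X)-E)}
\int_{W(q)<E}\frac{dq}{\sinh^2\pi(X-q)} .
\label{main}
\end{equation}

\medskip
If $W$ is $C^1$ and the horizons are simple and finite in number, the inner
integral is a signed sum of Planck factors,
\begin{equation}
D_E(X,X)=\frac1{2\pi(W(X)-E)}\sum_j\frac{\epsilon_j}{e^{2\pi(X-\eta_j)}-1},
\qquad \epsilon_j=\operatorname{sgn}W'(\eta_j).
\label{planck}
\end{equation}
As a check take $W=\eta^2$ and $E=p^2$. The eigenfunctions of
$-\partial_\theta^2+e^{\theta}$, normalized to $\delta(E-E')$, are
$\pi^{-1}(2\sinh2\pi p)^{1/2}K_{2ip}(2e^{\theta/2})$. For $X>p$ their Fourier
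transforms have squared modulus
\begin{equation}
\frac{\sinh2\pi p}{4\pi^3}\left|\Gamma(iX+ip)\Gamma(iX-ip)\right|^2
=\frac{\coth\pi(X-p)-\coth\pi(X+p)}{4\pi(X^2-p^2)},
\end{equation}
which is (\ref{planck}), including the normalization.

\section{Thermodynamics and Cardy's formula}

The spectrum is continuous, so ${\rm Tr}\,e^{-\beta H}$ does not exist. In the
solved models the disk partition function is defined instead as the amplitude
between slices of vanishing length, that is, of renormalized length $-\infty$
\cite{blmpp,gprst}. We adopt the same definition. The affine length of each of
our rays is the boundary value of the dilaton minus $\eta$, so the renormalized
length is $-\eta$. We must therefore let $X\to\infty$ in (\ref{main}), and remove
a factor independent of $f$. This fixes the density of states up to a constant,
the usual $e^{S_0}$.

Put
\begin{equation}
\rho(E)=2\pi\int_{W(\eta)<E}e^{2\pi\eta}\,d\eta ,
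\label{rho}
\end{equation}
which is finite because $\eta_+(E)=\sup\{\eta:W(\eta)<E\}$ is finite. Since
$4\sinh^2\pi s=e^{2\pi s}(1-e^{-2\pi s})^2$, for large $X$ we have
\begin{equation}
\rho(E)\le2\pi(W(X)-E)\,e^{2\pi X}D_E(X,X)\le
\frac{\rho(E)}{\left(1-e^{-2\pi(X-\eta_+)}\right)^2}.
\end{equation}
The ratio of the two bounds tends to one uniformly for $W_0<E\le\Lambda$, and so
does $(W(X)-E)/W(X)$. This gives our main result.

\medskip\noindent
{\it For every $W$ satisfying (i)--(iii), and every bounded Borel function $f$
which vanishes at large energy,}
\begin{equation}
\lim_{X\to\infty}2\pi W(X)\,e^{2\pi X}\langle X|f(H)|X\rangle
=\int f(E)\rho(E)\,dE .
\label{limit}
\end{equation}
{\it The density of states is thus (\ref{rho}). For a $C^1$ function $W$ with
finitely many simple horizons it equals (\ref{conj}).}

\medskip
The result can be phrased as a count of states, without the improper vectors
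$|X\rangle$. Let $\Pi_X$ project on $\eta>X$, and let $P_\Delta$ project on a
bounded energy window $\Delta$. By Mercer's theorem and monotone convergence,
${\rm Tr}\,\Pi_XP_\Delta\Pi_X=\int_X^\infty\langle\eta|P_\Delta|\eta\rangle d\eta$
for large $X$. By (\ref{limit}) this trace is finite, and its ratio for two
windows tends to the ratio of the integrals $\int_\Delta\rho\,dE$.

The signs in (\ref{conj}) now have a simple origin: the horizons are the upper and
lower endpoints of a positive integral. In particular $\rho$ is never negative
and never decreases. If $W<E$ on the interval $(\eta_-,\eta_+)$, the entropy
$S=\log\rho$ satisfies
\begin{equation}
\log\left(1-e^{-2\pi(\eta_+-\eta_-)}\right)\le S-2\pi\eta_+\le0 .
\end{equation}
So, in the measure $dE$, the corrections to the Bekenstein-Hawking value are
exponentially small away from extremality. The coefficient $2\pi$ did not come
from a Euclidean period. It is the rate of decay of the Poisson kernel
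(\ref{poisson}), and is fixed by the commutator of $\theta$ and $\eta$.

We next compare with the Euclidean approach \cite{gh}. Exchanging two positive
integrals, we obtain
\begin{align}
Z(\beta)&=\int\rho(E)\,e^{-\beta E}dE
=\frac{2\pi}{\beta}\int_{\R}e^{-I_E(\eta,\beta)}\,d\eta,
\label{Z}\\
I_E(\eta,\beta)&=\beta W(\eta)-2\pi\eta ,
\end{align}
where the two sides of (\ref{Z}) are finite or infinite together. Here
$I_E=\beta M-2\pi\eta$ is the off-shell Euclidean action of a black hole with
horizon dilaton $\eta$ and arbitrary period $\beta$, which was computed for JT
gravity in \cite{ccv}. The agreement found there holds at the stationary point
$\beta W'=2\pi$. Equation (\ref{Z}) extends it to the whole off-shell family, for
every $W$, and fixes the measure that is left open in \cite{lw,kps}.

For the JT model,\footnote{The time used in \cite{ccv} is $\eta_0\lambda$ times
ours, and there $\eta_+=\eta_0a$. With this rescaling the exponent of $Z$ in
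(\ref{jt}) is minus the on-shell action of that paper.}
\begin{equation}
\rho=2\sinh2\pi\eta_+,\qquad
Z=\frac1\lambda\left(\frac{2\pi}{\beta}\right)^{3/2}e^{2\pi^2/\lambda^2\beta},
\label{jt}
\end{equation}
in agreement with \cite{sw}. With the values $c=12\eta_+$ and $L_0=\eta_+/2$ of
\cite{ccv}, this reads $\rho=2\sinh\big(2\pi\sqrt{cL_0/6}\big)$. Cardy's
expression is its leading exponential, and no factor $\sqrt2$ appears. The
assumption of \cite{ccv} that white holes carry no entropy has not been needed.
Past directed rays would give the complex conjugate operator and the same $\rho$.
For $W=\cosh2\pi b^2\eta$ and $P=b\eta_+$, we find instead
\begin{equation}
\rho\,dE=4\pi b\,\sinh(2\pi bP)\sinh(2\pi P/b)\,dP .
\end{equation}
Up to a constant this is the modular transform of the Virasoro vacuum character
with $c=1+6(b+b^{-1})^2$, the exact form of Cardy's density of primaries, as in
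\cite{mt20,ft}.

There remains the Schwarzschild black hole, which was singled out in \cite{ccv}
because its partition function is not that of a scale invariant theory.
Spherical reduction from four dimensions gives $\eta=r^2/2G$ and, at charge $Q$,
\begin{equation}
W=\frac{r}{2G}+\frac{Q^2}{2r}.
\end{equation}
Indeed (\ref{metric}) is then $r/G$ times the radial part of the
Reissner-Nordstr\"om metric. This defines $W$ only for $\eta>0$. Continue it
through the singularity in any way compatible with (i) and (iii). The region
$\eta<0$ contributes to (\ref{rho}) an amount between $0$ and
$2\pi\int_{-\infty}^0e^{2\pi\eta}d\eta=1$. Therefore, whatever the continuation,
\begin{align}
\rho(M)&=e^{4\pi GM^2}-1+\varepsilon &&(Q=0,\ M>0),\\
\rho(M)&=e^{A_+/4G}-e^{A_-/4G}+\varepsilon &&(Q\ne0,\ \sqrt G\,M>|Q|),
\end{align}
where $A_\pm$ are the horizon areas and $0\le\varepsilon\le1$. These are
statements about the reduced theory, without non-spherical modes. They show that
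scale invariance is not needed for the Hamiltonian to reproduce the entropy.

In the same way, a potential which tends to $-\infty$ as $\eta\to-\infty$ can be
regulated by replacing $W$ with $\max(W,-m)$. For $E>-m$ neither (\ref{main}) nor
(\ref{rho}) depends on $m$, so (\ref{conj}) extends to these models with this
regularization. For example, $W=\lambda\eta$ gives the Hagedorn density
$e^{2\pi E/\lambda}$ of flat dilaton gravity.

\section{Conclusion}

The suggestion of \cite{ccv}, that the boundary terms of the Hamiltonian already
contain the entropy, holds in a stronger form than the one proposed there. Once
the horizon term is paired with the boost it generates, the theory can be solved
for every potential in the class (i)--(iii). The spectrum is computed rather than
assumed, and the match with the Euclidean action is exact.

We have not constructed a horizon CFT or a discrete set of microstates: $\rho$ is
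the smooth density of the disk, as in JT gravity. We also do not claim that every
quantization gives the same answer. In particular, the threshold of the resummed
defect gas is displaced from its classical value by non-perturbative terms
\cite{kl}, while ours is exactly $W_0$. What has been shown is that the sum over
horizons (\ref{conj}) is the exact density of states of a self-adjoint
Hamiltonian, obtained from the Lorentzian theory by the same construction for all
these potentials.

\begin{thebibliography}{99}

\bibitem{gkv} D.~Grumiller, W.~Kummer and D.~V.~Vassilevich, Phys. Rep. {\bf 369}
(2002) 327.

\bibitem{mt} T.~G.~Mertens and G.~J.~Turiaci, Living Rev. Rel. {\bf 26} (2023) 4.

\bibitem{ccv} M.~Caldarelli, G.~Catelani and L.~Vanzo, {\it Action, Hamiltonian
and CFT for 2D black holes}, JHEP {\bf 10} (2000) 005.

\bibitem{carlip} S.~Carlip, Phys. Rev. Lett. {\bf 120} (2018) 101301; Phys. Rev. D
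{\bf 101} (2020) 046002.

\bibitem{lw} J.~Louko and B.~F.~Whiting, Phys. Rev. D {\bf 51} (1995) 5583.

\bibitem{kps} G.~Kunstatter, R.~Petryk and S.~Shelemy, {\it Hamiltonian
thermodynamics of black holes in generic 2-D dilaton gravity}, gr-qc/9709043.

\bibitem{sw} D.~Stanford and E.~Witten, JHEP {\bf 10} (2017) 008.

\bibitem{yang} Z.~Yang, {\it The quantum gravity dynamics of near extremal black
holes}, arXiv:1809.08647.

\bibitem{mt20} T.~G.~Mertens and G.~J.~Turiaci, {\it Liouville quantum gravity:
holography, JT and matrices}, arXiv:2006.07072.

\bibitem{bmp} A.~Blommaert, T.~G.~Mertens and J.~Papalini, {\it The dilaton gravity
hologram of double-scaled SYK}, arXiv:2404.03535.

\bibitem{blmpp} A.~Blommaert, A.~Levine, T.~G.~Mertens, J.~Papalini and
K.~Parmentier, {\it An entropic puzzle in periodic dilaton gravity and DSSYK},
arXiv:2411.16922.

\bibitem{gprst} L.~Griguolo, J.~Papalini, L.~Russo, D.~Seminara and A.~Tarana,
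{\it Dirichlet walls beyond JT gravity and their quantum group interpretation},
arXiv:2611.30567.

\bibitem{defects} H.~Maxfield and G.~J.~Turiaci, arXiv:2006.11317; E.~Witten,
arXiv:2006.13414; G.~J.~Turiaci, M.~Usatyuk and W.~W.~Weng, arXiv:2011.06038.

\bibitem{kl} J.~Kruthoff and A.~Levine, {\it Semi-classical dilaton gravity and the
very blunt defect expansion}, arXiv:2402.10162.

\bibitem{ch} J.~Caminiti and A.~Herderschee, {\it Inner horizon saddles and a
spectral KSW criterion}, arXiv:2605.08335.

\bibitem{mmpt} F.~Mariani, T.~G.~Mertens, J.~Papalini and T.~Tappeiner, {\it Quantum
gravity around ultracold black holes from DSSYK}, arXiv:2608.04745, Section 3 and
Eq.~(3.22).

\bibitem{reduced} K.~V.~Kucha\v{r}, Phys. Rev. D {\bf 50} (1994) 3961;
D.~Louis-Martinez, J.~Gegenberg and G.~Kunstatter, Phys. Lett. B {\bf 321} (1994)
193.

\bibitem{hj} D.~Harlow and D.~Jafferis, JHEP {\bf 02} (2020) 177.

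\bibitem{corner} G.~Hayward, Phys. Rev. D {\bf 47} (1993) 3275; S.~Carlip and
C.~Teitelboim, Class. Quantum Grav. {\bf 12} (1995) 1699; L.~Lehner, R.~C.~Myers,
E.~Poisson and R.~D.~Sorkin, Phys. Rev. D {\bf 94} (2016) 084046.

\bibitem{chandra} V.~Chandrasekaran, {\it An algebraic quantization of gravity from
the null cone}, arXiv:2611.34924.

\bibitem{hardy} R.~E.~A.~C.~Paley and N.~Wiener, {\it Fourier Transforms in the
Complex Domain} (AMS, 1934); P.~Koosis, {\it Introduction to $H_p$ Spaces}
(Cambridge University Press, 1998).

\bibitem{rs} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics},
Vols.~I and IV (Academic Press).

\bibitem{sing} T.~Carleman, Ark. Mat. Astr. Fys. {\bf 16} (1922); W.~Koppelman,
Trans. Amer. Math. Soc. {\bf 97} (1960) 35; J.~D.~Pincus, Trans. Amer. Math. Soc.
{\bf 113} (1964) 101.

\bibitem{ft} L.~D.~Faddeev and L.~A.~Takhtajan, {\it On the spectral theory of one
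functional-difference operator from conformal field theory}, arXiv:1408.0307.

\bibitem{ps} P.~Patie and M.~Savov, {\it Bernstein-gamma functions and exponential
functionals of L\'evy processes}, arXiv:1604.05960.

\bibitem{gh} G.~W.~Gibbons and S.~W.~Hawking, Phys. Rev. D {\bf 15} (1977) 2752.

\end{thebibliography}

\end{document}
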